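\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BF}{\operatorname{BF}}

\begin{document}

\title{Classification of recurrent random walks of finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two irreducible recurrent random walks on $\Z$, or two on $\Z^2$, define isomorphic infinite measure preserving transformations whenever they have finite variance and the same period. This removes the additional moment hypotheses from theorems of Aaronson and Keane and of Aaronson, Liggett, and Picco, and the hypothesis that remains is optimal. The result follows from a general theorem: if the Green functions of two recurrent Markov chains agree up to a unit of the Wiener algebra, then entropy is the only obstruction to an isomorphism of their shifts. The proof uses moves on weighted graphs with an infinite emitter. We also show that for $1<\gamma<2$ the domain of normal attraction of a symmetric $\gamma$-stable law contains a continuum of pairwise nonisomorphic aperiodic walks, all with infinite entropy and with asymptotically equal return probabilities.
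\end{abstract}

\maketitle

\section{Introduction}

One of the basic problems of ergodic theory is to classify Markov shifts up to isomorphism by invariants that can be read from the transition matrix. For finite irreducible chains, Ornstein's theory shows that entropy and period suffice \cite{Orn1,FO,ASS}. A null recurrent chain has an infinite stationary measure, and for its shift much less is known. Krengel \cite{Kre} extended entropy to this setting, and Aaronson \cite{Aar} showed that the growth rate of the expected number of returns to a state is a further invariant.

The first examples to consider are the recurrent random walks on $\Z$ and $\Z^2$. They all have infinite entropy. If the jumps have finite variance, the expected number of returns by time $n$ grows like $\sqrt n$ on $\Z$ and like $\log n$ on $\Z^2$. It is therefore natural to ask whether all aperiodic recurrent walks of finite variance on a given lattice are isomorphic. Aaronson and Keane \cite{AK} proved this for walks on $\Z$ with a finite seventh moment, and obtained an analogous result on $\Z^2$. Aaronson, Liggett, and Picco \cite{ALP} weakened the hypothesis on the jump $X$ to $\E\big(|X|^2\sqrt{\log^+|X|}\big)<\infty$. Both papers compare two renewal sequences by multiplying each, term by term, by a positive recurrent renewal sequence. As far as we know, the case of finite variance has remained open since these papers appeared in 1994.

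Our approach is suggested by the work of Ruiz and Tomforde \cite{RT} on Leavitt path algebras, which builds on work of S\o rensen \cite{Sor}. They change a graph by moves, each of which is realized by passing to a full corner of the algebra. For finite graphs with purely infinite simple algebras, the cokernel of $I-A^t$ does not determine the move equivalence class, because the determinant is preserved as well. Once the graph has an infinite emitter, the determinant ceases to be an obstruction, and only the cokernel and the number of singular vertices remain. We carry this idea over to Markov chains. Passing to a full corner corresponds to inducing on a subset. Inducing on one state turns a chain into a weighted graph with one vertex and, in general, infinitely many loops. If $f(t)$ is the generating function of the return time, then the determinant of this graph is $1-f$, and its cokernel is $\W/(1-f)\W$, where $\W$ is the Wiener algebra of absolutely convergent power series. We show that moves at the infinite emitter can remove any discrepancy between two determinants that the cokernel does not detect.

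In Theorem~\ref{main-thm} we prove that two recurrent chains with isomorphic cokernels have isomorphic shifts if and only if their entropies, suitably normalized, agree. The hypothesis holds whenever the ratio of the return probabilities has bounded variation and a positive limit, and for random walks a second moment is enough to verify this. We deduce in Theorem~\ref{walk-thm} and Corollary~\ref{walk-cor} that dimension and period form a complete invariant for recurrent walks of finite variance, and that no walk of infinite variance on the same lattice is isomorphic to one of them.

The centered laws of finite variance make up the domains of normal attraction of the Gaussian laws, so one might expect a similar theorem for the other stable laws. Theorem~\ref{stable-thm} shows that this fails for every index strictly between $1$ and $2$. In particular, entropy, period, and the asymptotics of the return probabilities do not classify random walks.

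Several of our tools have a history. The reduction to a common renewal process goes back to Keane and Smorodinsky \cite{KS}, and in infinite measure to \cite{AK}, which is also the source of the relative isomorphism theorem behind our Move~(B). Our Move~(E) is Lazard's elimination process (see \cite{Reu}). G\'omez \cite{Gom} used matrices of power series to study moves on Markov chains. Boyle, Buzzi, and G\'omez \cite{BBG} removed surplus loops, one length at a time, to classify strongly positive recurrent topological Markov shifts, where the surplus is exponentially small. We add two things to their scheme. We remove arbitrary fractions of loops at a bounded total cost in entropy, and we prove that the process converges under the hypothesis on cokernels alone.

We proceed as follows. Section~\ref{prelim-sec} fixes notation and states the results we quote. Section~\ref{moves-sec} introduces the moves and shows that infinitely many of them may be composed. In Section~\ref{compare-sec} we compare the return series of two chains, and in Section~\ref{iso-sec} we prove the general isomorphism theorem. Section~\ref{walk-sec} contains the classification of walks of finite variance. Section~\ref{example-sec} gives the counterexamples and ends with two questions.

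\smallskip

\noindent\textsc{Terminology:} All measure spaces are standard, and null sets are ignored. We write $\N=\{1,2,\dots\}$. The entropy $H(Y)\in[0,\infty]$ of a probability space $Y$ is the supremum of the entropies of its finite partitions. It is additive over countable products. A sequence $(x_n)$, defined for all large $n$, has \emph{bounded variation} if $\sum|x_{n+1}-x_n|<\infty$.

\section{Preliminaries}\label{prelim-sec}

In this section we collect definitions and known results. A general reference is \cite{AarBook}.

\begin{definition}
A \emph{system} is an invertible, conservative, ergodic, measure preserving transformation $T$ of a $\sigma$-finite measure space. We write $T\cong T'$ if there is a measure preserving conjugacy from $T$ to $T'$. For $0<c<\infty$, we let $cT$ denote $T$ with its measure multiplied by $c$. Since an infinite measure has no preferred normalization, we call $T$ and $T'$ \emph{isomorphic} if $T\cong cT'$ for some $c$.
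\end{definition}

\begin{definition}
A \emph{chain} is an irreducible recurrent stochastic matrix $P$ on a finite or countably infinite set, together with a base state $v$. Let $\pi$ be the stationary measure with $\pi_v=1$. The \emph{Markov shift} $T_P$ is the shift on two-sided paths, with the Markov measure determined by $\pi$ and $P$. It is a system. We put
$$u^P_n:=P^n(v,v),\qquad a_P(n):=\sum_{0\le k<n}u^P_k,\qquad R_P(t):=\sum_{n\ge0}u^P_nt^n.$$
The Green function $R_P$ equals $1/(1-f_P)$, where the \emph{return series} $f_P$ is the generating function of the first return time to $v$. The \emph{entropy} of $P$ is
$$h(P):=-\sum_{x,y}\pi_xP(x,y)\log P(x,y)\in[0,\infty].$$
\end{definition}

If $P$ has period $p$, then $T_P^k$ has $\gcd(k,p)$ ergodic components. Hence the period is an isomorphism invariant.

\begin{definition}
The \emph{Wiener algebra} $\W$ is the Banach algebra of complex power series $F=\sum_{n\ge0}F_nt^n$ with $\|F\|:=\sum|F_n|<\infty$. A \emph{probability series} is an element $f\in\W$ with nonnegative coefficients, $f(0)=0$, and $f(1)=1$. We identify it with a probability measure on $\N$. The \emph{Bowen--Franks module} of a chain $P$ is
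$$\BF(P):=\W/(1-f_P)\W.$$
\end{definition}

\begin{remark}\label{BF-rem}
A cyclic module over a commutative ring is determined by its annihilator, and $\W$ is a domain. Thus $\BF(P)\cong\BF(Q)$ as $\W$-modules if and only if $R_Q/R_P=(1-f_P)/(1-f_Q)$ is a unit of $\W$.
\end{remark}

\begin{theorem}\label{quoted-thm}
The following statements hold.
\begin{itemize}
\item[(a)] \textup{(Ornstein \cite{Orn1,Orn2})} If $Y$ and $Y'$ are probability spaces with $H(Y)=H(Y')\in[0,\infty]$, then the Bernoulli shifts on $Y^\Z$ and $(Y')^\Z$ are isomorphic.
\item[(b)] \textup{(Krengel \cite{Kre})} Let $T$ be a system with measure $m$, and let $0<m(A)<\infty$. The product of $m(A)$ with the entropy of the induced transformation on $A$, taken with normalized measure, does not depend on $A$.
\item[(c)] \textup{(Aaronson \cite{Aar})} If $P$ and $Q$ are chains and $T_P\cong cT_Q$, then $a_Q(n)/a_P(n)\to c$.
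\item[(d)] \textup{(Wiener)} An element of $\W$ is a unit if and only if it has no zero in the closed unit disc.
\item[(e)] \textup{(Bishop \cite{Bis})} For a probability preserving transformation and a measurable function with values in $[0,1]$, the expected number of upcrossings of an interval of length $\varepsilon$ by the Birkhoff averages is at most $1/\varepsilon$.
\end{itemize}
\end{theorem}

\section{Moves on loop systems}\label{moves-sec}

In this section we describe two moves on weighted graphs with one vertex, and we show that the associated system survives certain infinite sequences of them.

\begin{definition}
A \emph{loop system} $L=(W,\nu,\ell)$ is a probability space $(W,\nu)$, whose points are called \emph{loops}, with a measurable \emph{length} function $\ell:W\to\N$. We let $T(L)$ be the Kakutani tower of height $\ell(w_0)$ over the Bernoulli shift on $(W^\Z,\nu^\Z)$, with base of measure $1$. We put $H(L):=H(W,\nu)$ and
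$$f_L:=\sum_n\nu(\ell=n)\,t^n,\qquad \eta(L):=\sum_n\nu(\ell=n)\,H\big(W,\nu(\,\cdot\mid\ell=n)\big).$$
Thus $\eta(L)$ is the entropy of a loop given its length, and $H(L)=H(f_L)+\eta(L)$.
\end{definition}

The first return paths of a chain $P$ to its base state form a countable loop system $L_P$. The Markov property gives $T(L_P)\cong T_P$ and $f_{L_P}=f_P$. Since $\pi_x$ is the expected number of visits to $x$ during one loop, the chain rule for entropy gives $H(L_P)=h(P)$.

\begin{definition}
We say that $L$ \emph{reduces to} $L'$, and write $L\rightsquigarrow L'$, if there is a unit $U$ of $\W$ such that
$$1-f_{L'}=U\cdot(1-f_L)\qquad\text{and}\qquad T(L)\cong U(1)^{-1}\,T(L').$$
\end{definition}

This relation is transitive, and Theorem~\ref{quoted-thm}(b) shows that it implies
\begin{equation}\label{entropy-eq}
H(L')=U(1)H(L).
\end{equation}

The first move rests on a relative form of Ornstein's theorem. Let $S$ be an invertible ergodic transformation of a nonatomic probability space $(\Omega,\PP)$. Given $C\subseteq\Omega$ and a probability space $Y$, let $\Omega[C,Y]$ be the extension of $\Omega$ in which each time $i\in\Z$ with $S^i\omega\in C$ receives an independent label drawn from $Y$. Given countably many pairs $(C_j,Y_j)$, let $\Omega[(C_j,Y_j)_j]$ be the extension carrying all of these labels, independently given $\omega$. An isomorphism \emph{over $\Omega$} is one that commutes with the projections to $\Omega$. We claim no novelty for the next lemma, but we include a proof because we need it with no restriction on entropy.

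\begin{lemma}\label{label-lem}
If $H(Y)=\sum_j\PP(C_j)H(Y_j)$, then $\Omega[(C_j,Y_j)_j]$ is isomorphic over $\Omega$ to $\Omega\times Y^\Z$.
\end{lemma}

\begin{proof}
Consider one pair $(C,Z)$ with $\PP(C)>0$. We may replace $Z$ by any space of the same entropy. Indeed, list the labels in the order of the visits to $C$ and apply Theorem~\ref{quoted-thm}(a). The choice of an origin in the list does not matter, because Ornstein's isomorphism commutes with the shift. We may also replace $C$ by any set $C'$ of the same measure. Indeed, ergodicity and exhaustion give a bijection $C\to C'$ of the form $\omega\mapsto S^{n(\omega)}\omega$, and we transport the labels along it.

Suppose $\PP(C)=1/k$ with $k\in\N$. Replace $Z$ by $Z_0^k$, where $H(Z_0)=H(Z)/k$. Partition $\Omega$ into $k$ sets of measure $1/k$, and transport the $i$th coordinate of the label to the $i$th set. This shows that $\Omega[C,Z]\cong\Omega\times Z_0^\Z$ over $\Omega$.

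In general, split each $C_j$ into countably many sets whose measures are reciprocals of integers, and treat each piece in this way. Isomorphisms over $\Omega$ pass to relatively independent products. We therefore obtain the product of $\Omega$ with a Bernoulli shift of entropy $\sum_j\PP(C_j)H(Y_j)$, and Theorem~\ref{quoted-thm}(a) finishes the proof.
\end{proof}

\begin{definition}[Move (B): Exchange the Bernoulli Labels]
A loop system $L'$ is obtained from $L$ by \emph{Move (B)} if $f_{L'}=f_L$ and $\eta(L')=\eta(L)$.
\end{definition}

\begin{proposition}[Cf.~\cite{AK}]\label{B-prop}
If $L'$ is obtained from $L$ by Move \textup{(B)}, then $T(L)\cong T(L')$.
\end{proposition}

\begin{proof}
If $f:=f_L$ is a monomial, this is Theorem~\ref{quoted-thm}(a). Otherwise $\Omega:=(\N^\Z,f^\Z)$ is nonatomic. The Bernoulli shift on $W^\Z$ is $\Omega[(C_n,Y_n)_n]$, where $C_n=\{\omega_0=n\}$ and $Y_n$ is the space of loops of length $n$. By Lemma~\ref{label-lem}, the bases of the two towers are isomorphic over $\Omega$. Such an isomorphism preserves the height, so it extends to the towers.
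\end{proof}

\begin{definition}[Move (E): Eliminate a Set of Loops]
Let $L=(W,\nu,\ell)$ be a loop system, and let $D\subseteq W$ have $\nu(D)<1$. The loops of $L/D$ are the words $wd_1\cdots d_k$ with $k\ge0$, $w\notin D$, and $d_i\in D$. They carry the product measure, whose total mass is $1$, and the length of a word is the sum of the lengths of its letters. We say that $L/D$ is obtained from $L$ by \emph{Move (E)}.
\end{definition}

In terms of graphs, Move (E) outsplits the vertex according to the partition $\{D,W\setminus D\}$, and then induces on the vertex that belongs to $W\setminus D$.

\begin{proposition}\label{E-prop}
We have $L\rightsquigarrow L/D$, with unit $U=(1-f_D)^{-1}$, where $f_D:=\sum_n\nu(D\cap\{\ell=n\})\,t^n$.
\end{proposition}

\begin{proof}
Since $\|f_D\|<1$, the series $U$ is a unit. We have $f_{L/D}=(f_L-f_D)/(1-f_D)$, so $1-f_{L/D}=U\cdot(1-f_L)$. The subset $\{w_0\notin D\}$ of the base of $T(L)$ has measure $1-\nu(D)=U(1)^{-1}$. Cutting a sequence in this subset before each letter outside $D$ produces independent words with the law of $L/D$, and the return time to the subset is the length of the current word.
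\end{proof}

Eliminating loops of length $n$ and total mass $c$ divides $1-f$ by $1-ct^n$. The next proposition allows us to do this for every $n$ in turn.

\begin{definition}
Let $f$ be a probability series. A sequence $(c_n)_{n\ge1}$ in $[0,1)$ is \emph{admissible for $f$} if the series defined by
$$f^{(0)}:=f,\qquad f^{(n)}:=\frac{f^{(n-1)}-c_nt^n}{1-c_nt^n}$$
satisfy $c_n\le f^{(n-1)}_n$ for all $n$. In this case each $f^{(n)}$ is a probability series, and $1-f^{(n)}=(1-f)\prod_{j\le n}(1-c_jt^j)^{-1}$. We denote the coefficientwise limit by $f^{(\infty)}$.
\end{definition}

\begin{proposition}\label{infinite-prop}
Let $L$ be a loop system such that $f:=f_L$ is not a monomial and $\eta(L)\ge2\log2$. Let $(c_n)$ be admissible for $f$, with $\sum c_n<\infty$. Then $L$ reduces to a loop system $L'$ such that $f_{L'}=f^{(\infty)}$, and such that $\eta(L')=\infty$ if $\eta(L)=\infty$.
\end{proposition}

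\begin{proof}
The product $U:=\prod_n(1-c_nt^n)^{-1}$ converges to a unit of $\W$, and $1-f^{(\infty)}=U\cdot(1-f)$.

Let $\Omega_0:=(\N^\Z,f^\Z)$. We refer to the elements of $\Z$ as \emph{sites}, and we define the length of a finite interval of sites to be the sum of the $\omega_i$ over it. We construct successive extensions $\Omega_n$ of $\Omega_0$, each with an equivariant partition of $\Z$ into intervals called \emph{$n$-blocks}. The $0$-blocks are the single sites. To form $\Omega_n$, give each $(n-1)$-block of length $n$ an independent mark in $\{0,1\}$, equal to $1$ with probability $c_n/f_n^{(n-1)}$, and record the mark at the first site of the block. (If $f^{(n-1)}_n=0$, there are no such blocks.) The $n$-blocks are formed by erasing the boundary to the left of every block that has just been marked $1$. The \emph{content} of a block is the list of the $\omega_i$ and of the marks recorded so far at its sites. There are countably many possible contents.

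Let $B_n$ be the event that an $n$-block begins at site $0$. The computation in Proposition~\ref{E-prop} shows, by induction, that $\PP(B_n)=\prod_{j\le n}(1-c_j)$. It also shows that, given $B_n$, the contents of the $n$-blocks are independent and identically distributed, with lengths of law $f^{(n)}$. In particular $\Omega_n$ is a tower over a Bernoulli shift, so it is ergodic. Hence the inverse limit $\Omega_\infty$ is ergodic.

The event $B_\infty:=\bigcap B_n$ has probability $U(1)^{-1}>0$. Therefore the boundaries that are never erased cut $\Z$ into finite intervals, which we call \emph{final blocks}. A final block is an $n$-block for all large $n$, and it receives no marks once $n$ exceeds its length. So on $B_\infty$ the contents of any fixed number of $n$-blocks around the origin are eventually constant. Since $\PP(B_n\setminus B_\infty)\to0$, we may pass to the limit in their joint distributions. We conclude that, given $B_\infty$, the contents of the final blocks are independent and identically distributed, with lengths of law $f^{(\infty)}$.

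Next we identify $\Omega_\infty$ as an extension of $\Omega_0$. Let $C_n\subseteq\Omega_{n-1}$ be the event that an $(n-1)$-block of length $n$ begins at site $0$. Lemma~\ref{label-lem} gives $\Omega_n\cong\Omega_{n-1}\times Y_n^\Z$ over $\Omega_{n-1}$, with $H(Y_n)\le\PP(C_n)\log2$. Composing these maps gives isomorphisms $\Omega_n\cong\Omega_0\times(Y_1\times\dots\times Y_n)^\Z$, each lying over the preceding one. Hence
$$\Omega_\infty\cong\Omega_0\times Y^\Z\ \text{ over }\Omega_0,\qquad\text{where } Y:=\prod_nY_n.$$
The sum $\sum_n\PP(C_n)$ is the mean number of marks per site. Any two intervals that receive marks are nested or disjoint, and an interval can receive a mark only at the stage equal to its length. A family of distinct nonempty subsets of a set of size $k$, any two of which are nested or disjoint, has at most $2k-1$ members. Thus a final block with $k$ sites contains fewer than $2k$ marks. By the ergodic theorem $\sum_n\PP(C_n)\le2$, and so $H(Y)\le2\log2\le\eta(L)$.

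Choose $Z$ with $H(Y)+H(Z)=\eta(L)$. By Proposition~\ref{B-prop}, $T(L)$ is the tower of height $\omega_0$ over
$$\Omega_0\times Y^\Z\times Z^\Z\cong\Omega_\infty\times Z^\Z.$$
Let $L'$ be the loop system in which a loop is the content of a final block together with the $Z$-labels at its sites. Inducing on $B_\infty\times Z^\Z$ gives $T(L)\cong U(1)^{-1}T(L')$. Finally $\eta(L')\ge H(Z)$, and $H(Z)$ is infinite if $\eta(L)$ is.
\end{proof}

The hypotheses on $L$ in Proposition~\ref{infinite-prop} can be arranged by preliminary moves.

\begin{proposition}\label{prepare-prop}
Let $L$ be a countable loop system with at least two loops of positive mass. Then $L$ reduces to a loop system $L'$ such that $f_{L'}$ is not a monomial, $\eta(L')\ge2\log2$, and $\eta(L')=\infty$ if $H(L)=\infty$.
\end{proposition}

\begin{proof}
After eliminating one loop, we may assume that there are infinitely many loops of positive mass. Fix two of them, $a$ and $b$. Choose a third loop $x$ of small mass $\varepsilon>0$, and eliminate all loops except $x$. The new loops are the words $xd_1\cdots d_k$, where $k$ is geometric with mean $(1-\varepsilon)/\varepsilon$, so their lengths are unbounded. The length of such a word is determined by $k$, the unordered pairs $\{d_1,d_2\},\{d_3,d_4\},\dots$, and the last letter if $k$ is odd. Given these data, each pair equal to $\{a,b\}$ has two equally likely orders, independently of the other pairs. The new value of $\eta$ is therefore at least
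$$2\nu(a)\nu(b)\,\E\lfloor k/2\rfloor\log2,$$
which exceeds $2\log2$ when $\varepsilon$ is small.

In view of \eqref{entropy-eq}, it remains to treat a loop system $L$ with $2\log 2\le\eta(L)<\infty$ and $H(f)=\infty$, where $f=f_L$. Let $\omega_1,\omega_2,\dots$ be independent with law $f$, and put
$$G(k):=H(\omega_1,\dots,\omega_k\mid\omega_1+\dots+\omega_k).$$
Conditioning on an intermediate sum shows that $G$ is superadditive, and hence nondecreasing. Conditioning instead on the positions and values of the terms larger than $M$ gives
$$G(k)\ge k\,\PP(\omega_1\le M)\,H\big(f(\,\cdot\mid\{1,\dots,M\})\big)-\log(kM+1).$$
Since $H(f)=\infty$, it follows that $G(k)/k\to\infty$. Choose $k_1<k_2<\cdots$ with $G(k_j)\ge2^jk_j$. Let $\xi$ take the value $k_j$ with probability $\delta2^{-j}/k_j$, and the value $0$ otherwise. For small $\delta>0$ we have
$$\PP(\xi=0)>0,\qquad\E\xi<\infty,\qquad\E G(\xi)=\infty,\qquad H(\xi)\le\eta(L).$$

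By Move (B), we may assume that a loop is a triple $(\omega,\xi,\zeta)$ with independent coordinates, whose length is $\omega$. In a two-sided sequence of such triples, call the site $i$ a \emph{cut} if $j+\xi_j<i$ for all $j<i$. This event has probability $\prod_{k\ge1}\PP(\xi<k)>0$, and it depends only on the sites before $i$. If $0$ is a cut, the next cut is
$$\tau:=\min\{i\ge1: j+\xi_j<i\text{ for }0\le j<i\},$$
and the event $\{\tau=i\}$ depends only on $\xi_0,\dots,\xi_{i-1}$. Hence, given a cut at $0$, the words between the subsequent cuts are independent and identically distributed. The induced process is stationary, so the same holds for the two-sided sequence of words. These words form a loop system $L'$. Kac's formula gives $\E\tau<\infty$ and $T(L)\cong(\E\tau)^{-1}T(L')$.

Since $\tau$ is independent of the $\omega_i$, we have $f_{L'}=\E f^\tau$. Thus $1-f_{L'}=\Theta(f)\cdot(1-f)$, where
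$$\Theta(z):=\sum_{i\ge0}\PP(\tau>i)z^i=\frac{1-\E z^\tau}{1-z}.$$
Now $\Theta(1)=\E\tau$ and $\PP(\tau=1)>0$, so $\Theta$ has no zero in the closed unit disc. By Theorem~\ref{quoted-thm}(d), $\Theta(f)$ is a unit, and $L\rightsquigarrow L'$. The series $f_{L'}$ dominates $\PP(\tau=1)f$, so it is not a monomial. Finally $\tau>\xi_0$, and so $\eta(L')\ge\E G(\tau)=\infty$.
\end{proof}

\section{Comparison of return series}\label{compare-sec}

In this section we show that two return series with the same cokernel can be made equal by a summable sequence of eliminations. We then give a way to recognize such pairs from the return probabilities.

\begin{proposition}\label{match-prop}
Let $f$ and $g$ be probability series that are not monomials, and suppose that $J:=(1-f)/(1-g)$ is a unit of $\W$. Then there are summable sequences $(c_n)$ and $(c_n')$, admissible for $f$ and $g$ respectively, such that $f^{(\infty)}=g^{(\infty)}$.
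\end{proposition}

\begin{proof}
Define the two sequences recursively by
$$c_n:=\big(f^{(n-1)}_n-g^{(n-1)}_n\big)^+,\qquad c_n':=\big(g^{(n-1)}_n-f^{(n-1)}_n\big)^+.$$
If $f^{(n-1)}$ is not a monomial, then $c_n<1$, and $f^{(n)}$ either equals $f^{(n-1)}$ or has infinite support. The same is true for $g$, so the recursion continues indefinitely and both sequences are admissible. In degrees at most $n$, the series $f^{(n)}$ agrees with $f^{(n-1)}-c_nt^n$. By induction, $f^{(n)}$ and $g^{(n)}$ agree in these degrees. Hence $f^{(\infty)}=g^{(\infty)}$, and as formal power series
\begin{equation}\label{product-eq}
J=\prod_{n\ge1}\frac{1-c_nt^n}{1-c_n't^n}.
\end{equation}

Put $s_n:=c_n+c_n'=|c_n-c_n'|<1$. We first show that $s_n\to0$. The inequalities
$$f^{(n-1)}\le-\log(1-f^{(n-1)})\le-\log(1-f)$$
hold coefficientwise. The derivative of the last series is $f'/(1-f)$, and the coefficients of $1/(1-f)$ are renewal probabilities, so they lie in $[0,1]$. Therefore $c_n\le\frac1n\sum_{k\le n}kf_k$, which tends to $0$ by dominated convergence. The same argument applies to $c_n'$.

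The path $r\mapsto J(rt)$, $0\le r\le1$, joins $1$ to $J$ within the units of the commutative Banach algebra $\W$. Hence $J$ is an exponential in $\W$. Since $J(0)=1$, its formal logarithm $\sum\lambda_mt^m$ lies in $\W$. Taking logarithms in \eqref{product-eq} gives
$$-\lambda_m=\sum_{nk=m}\frac{c_n^k-(c'_n)^k}{k},\qquad\text{and so}\qquad s_m\le|\lambda_m|+\sum_{nk=m,\ k\ge2}\frac{s_n^k}{k}.$$
Summing over $m\le N$, we obtain
$$\sum_{m\le N}s_m\le\|\log J\|+\sum_{n\le N}\frac{s_n^2}{2(1-s_n)}.$$
For all but finitely many $n$ we have $s_n\le1/2$, and then the $n$th term on the right is at most $s_n/2$. Thus $\sum_{m\le N}s_m$ is bounded independently of $N$.
\end{proof}

\begin{proposition}\label{BV-prop}
Let $P$ and $Q$ be chains with the same period $p$. Suppose that $\rho_n:=u^Q_{pn}/u^P_{pn}$ has bounded variation and a limit $c>0$. Then $J:=R_Q/R_P$ is a unit of $\W$, and $J(1)=c$.
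\end{proposition}

\begin{proof}
Write $f=f_P$ and $R_N:=\sum_{k\le N}u^P_kt^k$. By the renewal equation, the coefficient of $t^n$ in $1-(1-f)R_N$ is $0$ for $n\le N$, and it is $\sum_{k\le N}u^P_kf_{n-k}\ge0$ for $n>N$. This series has value $1$ at $t=1$. Hence
$$\|(1-f)R_N\|=2\qquad\text{for every }N.$$
Choose $n_0$ so that $\rho_n$ is defined for $n\ge n_0$. For such $n$ we have $\rho_n=c+\sum_{N\ge n}(\rho_N-\rho_{N+1})$. Therefore
$$R_Q=cR_P+F+\sum_{N\ge n_0}(\rho_N-\rho_{N+1})R_{pN}$$
coefficientwise, for some polynomial $F$. After multiplication by $1-f$, the sum converges in $\W$, and every term on the right except the first vanishes at $t=1$. So $J\in\W$ and $J(1)=c$. The sequence $1/\rho_n$ also has bounded variation, and exchanging $P$ and $Q$ gives $1/J\in\W$.
\end{proof}

\section{An isomorphism theorem for recurrent Markov shifts}\label{iso-sec}

In this section we combine the moves with the comparison of return series.

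\begin{theorem}\label{main-thm}
Let $P$ and $Q$ be chains with $\BF(P)\cong\BF(Q)$, and let $c$ be the value of $R_Q/R_P$ at $t=1$. Then $0<c<\infty$, and the following are equivalent:
\begin{itemize}
\item[(1)] $T_P$ and $T_Q$ are isomorphic.
\item[(2)] $T_P\cong cT_Q$.
\item[(3)] $h(P)=c\,h(Q)$, where both sides may be infinite.
\end{itemize}
\end{theorem}

\begin{proof}
By Remark~\ref{BF-rem}, $R_Q/R_P$ is a unit of $\W$. It is positive on $[0,1)$, so $0<c<\infty$.

$(1)\implies(2)$. Suppose $T_P\cong c'T_Q$. By Theorem~\ref{quoted-thm}(c), $a_Q(n)/a_P(n)\to c'$. Since $R_P(t)=(1-t)\sum_na_P(n+1)t^n$, and likewise for $Q$, it follows that $R_Q(t)/R_P(t)\to c'$ as $t\uparrow1$. Hence $c'=c$.

$(2)\implies(3)$. This is Theorem~\ref{quoted-thm}(b).

$(3)\implies(1)$. If the entropies are zero, then each chain has only one loop, so $f_P=t^p$ and $f_Q=t^q$. As $(1-t^p)/(1-t^q)$ is a unit, we have $p=q$, and both shifts are the cyclic permutation of $p$ points.

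Otherwise, apply Proposition~\ref{prepare-prop} to $L_P$ and $L_Q$. This multiplies $1-f_P$ and $1-f_Q$ by units, so Proposition~\ref{match-prop} applies to the resulting return series. Proposition~\ref{infinite-prop} then gives reductions $L_P\rightsquigarrow L$ and $L_Q\rightsquigarrow L'$ with $f_L=f_{L'}$. Let $U$ and $V$ be the corresponding units. We have $V/U=R_Q/R_P$, so $V(1)=c\,U(1)$.

If the entropies are infinite, then $\eta(L)=\eta(L')=\infty$ by construction. If they are finite, then \eqref{entropy-eq} gives
$$H(L)=U(1)h(P)=V(1)h(Q)=H(L')<\infty,$$
and subtracting $H(f_L)$ gives $\eta(L)=\eta(L')$. In both cases $T(L)\cong T(L')$ by Proposition~\ref{B-prop}. Hence
$$T_P\cong U(1)^{-1}T(L)\cong c\,V(1)^{-1}T(L')\cong cT_Q.\qedhere$$
\end{proof}

\begin{corollary}\label{BV-cor}
Let $P$ and $Q$ be chains with the same period $p$. Suppose that $u^Q_{pn}/u^P_{pn}$ has bounded variation or is eventually monotone, and let $c\in[0,\infty]$ be its limit. Then $T_P$ and $T_Q$ are isomorphic if and only if $0<c<\infty$ and $h(P)=c\,h(Q)$.
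\end{corollary}

\begin{proof}
By recurrence, $a_Q(n)/a_P(n)\to c$. If $c$ is $0$ or $\infty$, then Theorem~\ref{quoted-thm}(c) rules out an isomorphism. Otherwise the ratio has bounded variation, and Proposition~\ref{BV-prop} and Theorem~\ref{main-thm} apply.
\end{proof}

\begin{remark}
Let $(w_n)$ be an aperiodic positive recurrent renewal sequence with return series $f$. By Wiener's theorem, $(1-t)/(1-f)\in\W$, so $(w_n)$ has bounded variation and a positive limit. Thus Corollary~\ref{BV-cor} applies whenever $u^P_nw_n=u^Q_nw_n'$ for two such sequences $w$ and $w'$, which is the equivalence used in \cite{AK,ALP}. It also applies to any two positive recurrent chains of the same period, where it recovers the classification by entropy.
\end{remark}

\section{Classification of recurrent random walks of finite variance}\label{walk-sec}

In this section a \emph{walk} is a chain on $\Z^d$ of the form $P(x,y)=\mu(y-x)$, with base state $0$. Since chains are irreducible and recurrent, $d$ is $1$ or $2$. We write $X$ for a random variable with law $\mu$, and $\varphi$ for its characteristic function. If the walk has \emph{finite variance}, meaning that $\E|X|^2<\infty$, then recurrence forces $\E X=0$. The stationary measure of a walk is counting measure, and $\mu$ is not a point mass, so every walk has infinite entropy.

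If the period is $p$, then the cyclic class of $0$ is a subgroup of index $p$ in $\Z^d$. This subgroup is isomorphic to $\Z^d$, and $P^p$ restricts to an aperiodic walk on it, which has finite variance exactly when $P$ does. So in the proofs of the next two lemmas we may assume that $p=1$. In that case $|\varphi|<1$ on $[-\pi,\pi]^d\setminus\{0\}$. Writing $\int$ for the normalized integral over this cube, we have $u^P_n=\int\varphi^n$.

\begin{lemma}\label{finite-lem}
If $P$ is a walk on $\Z^d$ with finite variance and period $p$, then $n^{d/2}u^P_{pn}$ has bounded variation and a positive limit.
\end{lemma}

\begin{proof}
Assume $p=1$, and write $u_n=u_n^P$. The limit exists and is positive by the local limit theorem \cite[\S7]{Spi}. There is $b>0$ such that $|\varphi(\theta)|\le e^{-b|\theta|^2}$ on the cube. The divergence of the vector field $\varphi(\theta)^{n+1}\theta$ is $d\,\varphi^{n+1}+(n+1)\varphi^n\,\theta\cdot\nabla\varphi$, so the divergence theorem gives
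$$d\,u_{n+1}+(n+1)\int\varphi^n\,\theta\cdot\nabla\varphi=O(e^{-bn}).$$
Put $\Delta:=\varphi-1-\frac12\theta\cdot\nabla\varphi$. Since $u_{n+1}-u_n=\int\varphi^n(\varphi-1)$, we obtain
$$u_{n+1}-u_n+\frac{d}{2(n+1)}u_{n+1}=\int\varphi^n\Delta+O(e^{-bn}).$$
Now $(1+1/n)^{d/2}=1+\frac d{2(n+1)}+O(n^{-2})$ and $u_n=O(n^{-d/2})$. Hence
$$(n+1)^{d/2}u_{n+1}-n^{d/2}u_n=n^{d/2}\int\varphi^n\Delta+O(n^{-2}).$$
Because $\sum_nn^{d/2}e^{-bn|\theta|^2}=O(|\theta|^{-d-2})$, it suffices to show that $|\theta|^{-d-2}|\Delta(\theta)|$ is integrable.

Since $\E X=0$, we have $\Delta(\theta)=\E\,k(\theta\cdot X)$, where
$$k(y):=e^{iy}-1-\tfrac{iy}2\,(e^{iy}+1).$$
This is the error in the trapezoid rule for $\int_0^yie^{is}\,ds$, so $|k(y)|\le2\min(|y|^3,|y|)$. In polar coordinates, the integral in question is therefore at most a constant times
$$\E\int_0^\infty r^{-3}\min\big(r^3|X|^3,\,r|X|\big)\,dr=2\,\E|X|^2<\infty.\qedhere$$
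\end{proof}

The next lemma is a standard concentration estimate.

\begin{lemma}\label{infinite-lem}
If $P$ is a walk on $\Z^d$ with infinite variance, then $u^P_n=o(n^{-d/2})$.
\end{lemma}

\begin{proof}
Assume $p=1$. Let $Y$ be the difference of two independent copies of $X$, and let $\Sigma_M:=\E(YY^t;\,|Y|\le M)$. These matrices increase with $M$, they are positive definite for large $M$, and their traces tend to infinity. Hence $\det\Sigma_M\to\infty$. For $|\theta|\le1/M$ we have
$$1-|\varphi(\theta)|^2=\E\big(1-\cos(\theta\cdot Y)\big)\ge\tfrac13\,\theta^t\Sigma_M\theta.$$
The rest of the cube contributes an exponentially small amount to $\int|\varphi|^n$. Thus $\limsup_n n^{d/2}u_n^P\le C(\det\Sigma_M)^{-1/2}$, with $C$ independent of $M$. Now let $M\to\infty$.
\end{proof}

\begin{theorem}\label{walk-thm}
Let $P$ and $Q$ be irreducible recurrent random walks on $\Z^d$, and suppose that $P$ has finite variance. Then the following are equivalent:
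\begin{itemize}
\item[(1)] $T_P$ and $T_Q$ are isomorphic.
\item[(2)] $Q$ has finite variance and the same period as $P$.
\item[(3)] $\BF(P)\cong\BF(Q)$.
\end{itemize}
\end{theorem}

\begin{proof}
$(1)\implies(2)$. The period is an isomorphism invariant. If $Q$ had infinite variance, then Lemma~\ref{finite-lem} and Lemma~\ref{infinite-lem} would give $a_Q(n)=o(a_P(n))$, contrary to Theorem~\ref{quoted-thm}(c).

$(2)\implies(3)$. By Lemma~\ref{finite-lem}, $u^Q_{pn}/u^P_{pn}$ is a quotient of two sequences of bounded variation with positive limits, so it has the same two properties. Apply Proposition~\ref{BV-prop} and Remark~\ref{BF-rem}.

$(3)\implies(1)$. Both entropies are infinite, so Theorem~\ref{main-thm} applies.
\end{proof}

\begin{corollary}\label{walk-cor}
Two irreducible recurrent random walks of finite variance, on $\Z^d$ and $\Z^{d'}$, have isomorphic shifts if and only if $d=d'$ and their periods are equal.
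\end{corollary}

\begin{proof}
By Lemma~\ref{finite-lem}, $a_P(n)$ has order $\sqrt n$ when $d=1$ and order $\log n$ when $d=2$. So the dimension is an invariant, and Theorem~\ref{walk-thm} gives the rest.
\end{proof}

\section{Examples and counterexamples of infinite variance}\label{example-sec}

In this section we show that the preceding results do not extend in the obvious way to other stable laws. We begin by noting that the two walks in Theorem~\ref{walk-thm} must be taken on the same lattice.

\begin{example}
On $\Z$, let $\mu(0)=1/2$, let $\mu(x)=2/(\pi x)^2$ for odd $x$, and let $\mu(x)=0$ otherwise. Then $\varphi(\theta)=1-|\theta|/\pi$ on $[-\pi,\pi]$, so $u_n=1/(n+1)$. By Lemma~\ref{finite-lem} and Corollary~\ref{BV-cor}, this walk of infinite variance is isomorphic to every aperiodic walk of finite variance on $\Z^2$.
\end{example}

Theorem~\ref{quoted-thm}(c) says that $a_Q/a_P$ converges when the shifts are isomorphic. The next proposition shows that the manner of convergence is also restricted.

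\begin{proposition}\label{osc-prop}
Let $P$ and $Q$ be chains. Suppose that $a_P(2^k)/2^{\alpha k}$ has a finite positive limit for some $\alpha>0$, and that
$$\beta_k:=\frac{a_Q(2^k)}{a_P(2^k)}=1+b\,k^{-\kappa}\big((-1)^k+o(1)\big),$$
where $b>0$ and $0<\kappa<1/5$. Then $T_P$ and $T_Q$ are not isomorphic.
\end{proposition}

\begin{proof}
We start with an estimate valid for any chain started at its base state. Let $N(n)$ be the number of visits to that state before time $n$, so that $\E N(n)=a(n)$. For $n'\le n$,
$$\E\big(N(n')N(n)\big)=\sum_{i<n'}u_i\,a(n-i)+\sum_{j<i<n'}u_ju_{i-j}.$$
The second sum lies in $[0,a(n')^2]$. The strong Markov property shows that $a$ is subadditive, so $a(n)-a(n')\le a(n-i)\le a(n)$ in the first sum. Hence
\begin{equation}\label{cov-eq}
\big|\operatorname{Cov}\big(N(n'),N(n)\big)\big|\le a(n')^2.
\end{equation}

Suppose that the shifts are isomorphic. The scaling constant is $1$ by Theorem~\ref{quoted-thm}(c), so we may regard them as one system $T$ with measure $m$. Let $A$ and $B$ be the sets on which $P$ and $Q$, respectively, are at their base states at time $0$. Both have measure $1$. Replacing $B$ by a translate, we may assume that $m(A\cap B)>0$. Let $\PP$ be the normalized restriction of $m$ to $A\cap B$, and put
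$$N_k^A:=\sum_{i<2^k}1_A\circ T^i,\qquad Z_k:=\frac{N^A_k}{a_P(2^k)},\qquad Z_k':=\frac{N^B_k}{a_Q(2^k)},\qquad r_k:=\frac{N_k^B}{N_k^A},$$
where $N^B_k$ is defined like $N^A_k$. Then $\beta_kZ_k'=r_kZ_k$.

Let $x_k:=N^A_k/N_k^{A\cup B}$ and $y_k:=N^B_k/N_k^{A\cup B}$. These are Birkhoff averages of $1_A$ and $1_B$ for the transformation induced on $A\cup B$, evaluated along a nondecreasing sequence of times. Both tend almost everywhere to $1/m(A\cup B)\ge1/2$, and $r_k=y_k/x_k\to1$.

On $A$ the variables $Z_k$ have mean $1$, and by \eqref{cov-eq} their covariances are $O(2^{-\alpha|j-k|})$. The same holds for the $Z_k'$ on $B$. Therefore, if $I$ is an interval of $M$ indices and the $e_k$ are uniformly bounded constants, then
\begin{equation}\label{L2-eq}
\frac1M\sum_{k\in I}e_k(Z_k-1)\quad\text{and}\quad\frac1M\sum_{k\in I}e_k(Z'_k-1)\quad\text{are }O(M^{-1/2})\text{ in }L^2(\PP).
\end{equation}

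Let $K$ be large. Put $M:=2\lceil K^{3\kappa}\rceil$ and $\delta:=b(2K)^{-\kappa}$, so that $M^{-1/2}=o(\delta)$. Choose $\lfloor K/M\rfloor$ disjoint intervals of $M$ indices in $[K,2K)$. For one such interval $I$, write $\langle z\rangle:=M^{-1}\sum_{k\in I}(-1)^kz_k$. We have $\langle1\rangle=0$ and $\langle\beta\rangle\ge(1-o(1))\delta$. By \eqref{L2-eq} and the convergence of $x_k$ and $y_k$, the following hold with $\PP$-probability $1-o(1)$, uniformly in $I$:
$$\langle\beta Z'\rangle\ge\frac\delta2,\qquad|\langle Z\rangle|\le\frac\delta8,\qquad\frac1M\sum_{k\in I}Z_k\le2,\qquad r_k\le2\ \text{ and }\ x_k\ge\frac13\ \text{ for }k\in I.$$
Write $\operatorname{osc}$ for the difference between the maximum and the minimum over $I$. On the event just described,
$$\frac\delta2\le\langle rZ\rangle\le\frac\delta4+2\operatorname{osc}r\qquad\text{and}\qquad\operatorname{osc}r\le9\operatorname{osc}x+3\operatorname{osc}y.$$
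So $x$ or $y$ oscillates by at least $\delta/96$ on $I$. The expected number of intervals on which this happens is thus at least a constant times $K^{1-3\kappa}$.

On the other hand, cover $[0,1]$ by $O(1/\delta)$ consecutive intervals of length $\delta/200$. Each such oscillation crosses one of them, upwards or downwards. The number of downcrossings of an interval exceeds the number of upcrossings by at most one. By Theorem~\ref{quoted-thm}(e), applied on $A\cup B$, the expected total number of crossings is $O(\delta^{-2})=O(K^{2\kappa})$. Since $1-3\kappa>2\kappa$, this is a contradiction for large $K$.
\end{proof}

\begin{theorem}\label{stable-thm}
Let $1<\gamma<2$. There are constants $c,c'>0$ and symmetric aperiodic walks $P_\kappa$ on $\Z$, indexed by $0<\kappa<1/5$, with the following properties:
\begin{itemize}
\item[(1)] The jump law of each $P_\kappa$ satisfies $\mu_\kappa(x)\sim c|x|^{-1-\gamma}$ as $|x|\to\infty$.
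\item[(2)] The return probabilities of each $P_\kappa$ satisfy $u_n\sim c'n^{-1/\gamma}$.
\item[(3)] The shifts $T_{P_\kappa}$ are pairwise nonisomorphic.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\sigma:=\pi\gamma/\log2$ and $\alpha:=1-1/\gamma$. For $x\ne0$ let
$$\mu_\kappa(x):=c|x|^{-1-\gamma}\left(1+\frac{\cos(\sigma\log|x|+\psi)}{(\log(3+|x|))^{\kappa}}\right),$$
where the phase $\psi$ will be chosen below. Put the remaining mass at $0$, and fix $c$ so small that this mass is at least $3/4$ for all $\kappa$ and $\psi$. Then $\mu_\kappa$ has full support, $\varphi\ge1/2$, and (1) holds. In what follows, the constants $b_j>0$ and $A_j\in\mathbb C\setminus\{0\}$ do not depend on $\kappa$ or $\psi$.

For $0<\operatorname{Re}z<2$ we have
$$I(z):=\int_0^\infty\frac{1-\cos y}{y^{1+z}}\,dy=\frac{\pi}{2\,\Gamma(1+z)\sin(\pi z/2)}\ne0.$$
For $\theta>0$, regard $\theta^{-\gamma}(1-\varphi(\theta))=2\theta^{-\gamma}\sum_{x\ge1}(1-\cos\theta x)\mu_\kappa(x)$ as a Riemann sum in the variable $y=\theta x$. The nonoscillating part is $2cI(\gamma)+O(\theta^{2-\gamma})$, because the integrand is $O(y^{1-\gamma})$ and its derivative is $O(y^{-\gamma})$. In the oscillating part, the ratio $\log(1/\theta)/\log(3+y/\theta)$ tends to $1$ and is at most $1+|\log y|$, so dominated convergence applies. Since $-\log\varphi=1-\varphi+O(\theta^{2\gamma})$, we obtain $-\log\varphi(\theta)=b_1\theta^\gamma(1+\epsilon(\theta))$, where
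$$\epsilon(\theta)=\big(\log(1/\theta)\big)^{-\kappa}\Big(\operatorname{Re}\big(A_1e^{i\psi}\theta^{-i\sigma}\big)+o(1)\Big)\qquad\text{as }\theta\downarrow0,$$
with $b_1=2cI(\gamma)$ and $A_1=I(\gamma-i\sigma)/I(\gamma)$. Moreover, on $(0,\pi]$ the function $\epsilon$ is bounded and $1+\epsilon$ is bounded away from $0$.

Substitute $\theta=y(b_1n)^{-1/\gamma}$ in $u_n=\frac1\pi\int_0^\pi\varphi^n\,d\theta$, so that $\varphi^n=e^{-y^\gamma(1+\epsilon(\theta))}$. The functions $(\log n)^\kappa(\varphi^n-e^{-y^\gamma})$ are dominated by $Cy^\gamma e^{-y^\gamma/C}(1+|\log y|)$ for some $C$. For fixed $y$ they equal
$$-\gamma^\kappa y^\gamma e^{-y^\gamma}\operatorname{Re}\big(A_1e^{i\psi}y^{-i\sigma}(b_1n)^{i\sigma/\gamma}\big)+o(1).$$
The integral $\int_0^\infty y^{\gamma-i\sigma}e^{-y^\gamma}dy=\gamma^{-1}\Gamma\big(1+(1-i\sigma)/\gamma\big)$ is nonzero, so dominated convergence gives
$$u_n=b_2n^{-1/\gamma}\Big(1+\gamma^\kappa(\log n)^{-\kappa}\big(\operatorname{Re}(A_2e^{i\psi}n^{i\sigma/\gamma})+o(1)\big)\Big).$$
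This proves (2), and it shows that $P_\kappa$ is recurrent. Summing over $n$ gives
$$a_{P_\kappa}(n)=b_3n^{\alpha}\Big(1+\gamma^\kappa(\log n)^{-\kappa}\big(\operatorname{Re}(A_3e^{i\psi}n^{i\sigma/\gamma})+o(1)\big)\Big),$$
with $A_3=A_2\,\alpha/(\alpha+i\sigma/\gamma)$.

Choose $\psi$ so that $A_3e^{i\psi}>0$. For $n=2^k$ we have $n^{i\sigma/\gamma}=(-1)^k$. Hence, if $\kappa<\kappa'$, then
$$\frac{a_{P_\kappa}(2^k)}{a_{P_{\kappa'}}(2^k)}=1+|A_3|\Big(\frac{\gamma}{\log2}\Big)^{\kappa}k^{-\kappa}\big((-1)^k+o(1)\big),$$
and (3) follows from Proposition~\ref{osc-prop}.
\end{proof}

\begin{remark}
The walks in Theorem~\ref{stable-thm} all have infinite entropy and period $1$. Thus bounded variation cannot be replaced by convergence in Corollary~\ref{BV-cor}. Our results do not classify all null recurrent Markov shifts, since there is a gap between the sufficient condition of Theorem~\ref{main-thm} and the obstruction of Proposition~\ref{osc-prop}. We do not know the answers to the following questions.

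\smallskip

\noindent\textbf{Question 1:} If $T_P$ and $T_Q$ are isomorphic, must $\BF(P)$ and $\BF(Q)$ be isomorphic?

\smallskip

\noindent\textbf{Question 2:} If two recurrent Markov shifts have infinite entropy, the same period, and a common conservative measure preserving extension, must they be isomorphic?
\end{remark}

\end{document}
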